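\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Classical solutions of the Perona-Malik equation in higher dimension:
dense existence, generic rigidity, and branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Neumann problem for the Perona-Malik equation in dimension
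$n\geq 2$. Our main result is that in a box, for every $k$, the initial data
which admit a local-in-time solution of class $C^{k}$ are dense in $C^{1}$.
Density of the data with a classical solution was previously known only in
dimension one.

We also prove that solutions of class $C^{\infty}$ are locally unique for an
open dense set of smooth data, and that a generic transcritical datum has no
such solution. Finite regularity does not guarantee uniqueness: in an
annulus, for every $k$, there is a datum with a continuum of solutions of
class $C^{k}$.

\medskip
\noindent{\bf Mathematics Subject Classification:} 35K55, 35M10, 35R25, 35A02.

\medskip
\noindent{\bf Key words:} Perona-Malik equation, forward-backward parabolic
equation, mixed type operator, Carleman estimate, non-uniqueness.
\end{abstract}

\section{Introduction}

Given a bounded open set $\Omega\subseteq\re^{n}$, the Perona-Malik model is
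the problem
\begin{align}
u_{t}&=\dv\left(\frac{\nabla u}{1+|\nabla u|^{2}}\right)
 &&\text{in }\Omega\times[0,T],\label{PM}\\
\frac{\partial u}{\partial n}&=0 &&\text{on }\partial\Omega\times[0,T],\label{NBC}\\
u(\cdot,0)&=u_{0} &&\text{in }\Omega.\label{IC}
\end{align}

It was proposed in \cite{PM} as a filter for images, in which case $\Omega$
is a rectangle. The equation is forward parabolic in the \emph{subcritical}
region $|\nabla u|<1$. In the \emph{supercritical} region $|\nabla u|>1$ it
diffuses backward in the direction of the gradient. Subcritical data have
global smooth solutions \cite{KK}. For \emph{transcritical} data, those for
which $|\nabla u_{0}|-1$ takes both signs, the problem is ill posed although
numerical schemes behave well. This is the Perona-Malik paradox \cite{Kich}.
Lipschitz weak solutions exist, but there are infinitely many of them
\cite{Zhang,KY}, and limits of regularized models can depend discontinuously
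on the datum \cite{CFP}.

This paper is about classical solutions. In dimension one, no transcritical
datum has a global $C^{1}$ solution \cite{KK,Gob}. On the other hand, Ghisi
and Gobbino \cite{GGloc} proved that the data with a local classical solution
are dense in $C^{1}$. In dimension $n\geq2$ the same authors constructed
global radial transcritical solutions in an annulus \cite{GGex}, and found
radial data without a global radial solution \cite{GGsub}. To our knowledge,
all transcritical classical solutions in the literature are radial or depend
on a single Cartesian variable; see also the account in
\cite[Section~1.2]{CFP}.

There is a structural reason for this. The constructions of \cite{GGloc,GGex}
join solutions of forward and backward parabolic problems along the interface
$|\nabla u|=1$. Without symmetry there is no backward parabolic problem to
solve. In the supercritical region the diffusion matrix has one negative
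eigenvalue and $n-1$ positive ones, so the equation is ill posed in both
directions of time.

Our main result is that the density theorem holds nevertheless in every
dimension, with as many derivatives as one wishes. A \emph{box} is a set
$(0,l_{1})\times\dots\times(0,l_{n})$.

\begin{thm}[Dense existence]\label{thm:dense}
Let $n\geq2$ and $k\geq2$, let $\Omega\subseteq\re^{n}$ be a box, and let
$u_{0}\in C^{1}(\overline\Omega)$ satisfy the Neumann condition on every face.

Then for every $\ep>0$ there exist $T>0$ and a solution
$u\in C^{k}(\overline\Omega\times[0,T])$ of \eqref{PM}--\eqref{NBC} such that
$\|u(\cdot,0)-u_{0}\|_{C^{1}(\overline\Omega)}\leq\ep$.
\end{thm}

Infinitely differentiable solutions are much more rigid. Let $\E$ be the
Fr\'echet space of functions in $C^{\infty}(\overline\Omega)$ whose normal
derivatives of odd order vanish on the faces of the box. The initial datum of
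every $C^{\infty}$ solution belongs to $\E$ (see
Section~\ref{sec:reflections}).

\begin{thm}[Generic rigidity]\label{thm:rigid}
Let $n\geq2$, and let $\Omega\subseteq\re^{n}$ be a box.
\begin{enumerate}
\item For all $u_{0}$ in an open dense subset of $\E$, any two solutions of
\eqref{PM}--\eqref{IC} in $C^{\infty}(\overline\Omega\times[0,T])$ coincide
for small times.
\item The transcritical data for which \eqref{PM}--\eqref{IC} has a solution
in $C^{\infty}(\overline\Omega\times[0,T])$ for some $T>0$ form a meager
subset of $\E$.
\end{enumerate}
\end{thm}

Finally, no fixed number of derivatives is enough for uniqueness.

\begin{thm}[Branching]\label{thm:branch}
Let $n\geq2$ and $k\geq2$, and let $\Omega:=\{x\in\re^{n}:1<|x|<5\}$.

Then there exist $T>0$ and a radial transcritical datum
$u_{0}\in C^{k}(\overline\Omega)$ for which \eqref{PM}--\eqref{IC} has a
continuum of solutions in $C^{k}(\overline\Omega\times[0,T])$, any two of
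which differ at every positive time.
\end{thm}

One mechanism lies behind the three theorems. The spatial part of the
linearized equation is elliptic in the subcritical region, and it is a wave
operator in the supercritical one, as in steady transonic flow \cite{Mor}.
Its rays start and end at the \emph{contact points}, where the interface is
tangent to a level set of $u$. Each contact point carries an explicit
exponent $\kappa$. Generically, the linearized equation is solvable in
$H^{m}$ when $m$ is below all the exponents, and it obeys a logarithmic
convexity estimate when $m$ is above all of them. In dimension one
$\kappa=1$. In higher dimension $\kappa$ contains the squared curvature of
the level set, and a perturbation that is small in $C^{1}$ can make it as
large as we like. This curvature term is the one that drives the example of
\cite{GGex}.

Several tools come from other contexts. The basic identity is the commutator
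identity of Carleman estimates \cite[Chapter~VIII]{Hor}. Weights of order
zero adapted to the rays are used for ultrahyperbolic Schr\"odinger equations
\cite{KPRV}. Contact points are radial points in the microlocal sense, where
regularity thresholds are a known phenomenon \cite{Vasy,GZ}. Logarithmic
convexity is due to Agmon and Nirenberg \cite{AN}.
Theorem~\ref{thm:branch} combines Tychonoff's idea of solving the heat
equation sideways \cite{Tych} with the idea of \cite{GGex} that a fast
interface can be prescribed, and then reached from the subcritical side by
means of barriers.

We point out what is not proved. All our solutions are local in time. The box
is used in order to remove the boundary by reflection, and we do not treat
curved boundaries in Theorems~\ref{thm:dense} and~\ref{thm:rigid}. We do not
know whether the data with a $C^{\infty}$ solution are dense, nor whether
there is an open set of smooth transcritical data with a $C^{2}$ solution.

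Section~\ref{sec:four} reduces Theorems~\ref{thm:dense} and~\ref{thm:rigid}
to four propositions. The two geometric ones are proved in
Section~\ref{sec:rays}, and the two analytic ones in
Section~\ref{sec:estimates}. Section~\ref{sec:branch} contains the proof of
Theorem~\ref{thm:branch}.

\section{The four ingredients}\label{sec:four}

We work with a class of nonlinearities. Let $\varphi\in C^{\infty}(\re)$ be
an even function such that
\begin{equation}\label{hp1}
\varphi'>0\ \text{ in }(0,+\infty),\qquad
\varphi''>0\ \text{ in }[0,1),\qquad \varphi''(1)=0,
\end{equation}
\begin{equation}\label{hp2}
\theta'>0\ \text{ in }[1,+\infty),\qquad\text{where }\
\theta(\sigma):=-\sigma\varphi''(\sigma)/\varphi'(\sigma).
\end{equation}
We set $\gamma:=-\varphi'''(1)=\varphi'(1)\theta'(1)>0$,
$\Phi(p):=\varphi(|p|)$ and $A:=\nabla^{2}\Phi$, and we consider
\begin{equation}\label{eq}
u_{t}=\dv\big(\nabla\Phi(\nabla u)\big)=A(\nabla u):\nabla^{2}u.
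\end{equation}
Equation \eqref{PM} corresponds to $\varphi(\sigma)=\frac12\log(1+\sigma^{2})$,
for which $\theta(\sigma)=(\sigma^{2}-1)/(\sigma^{2}+1)$. The choice
$\varphi'(\sigma)=\sigma e^{-\sigma^{2}/2}$ is covered as well.

\subsection{Reflections}\label{sec:reflections}

Let $\T$ be the flat torus with periods $2l_{1},\dots,2l_{n}$. A function on
$\T$ is \emph{even} if it is even in each coordinate. We identify $\E$ with
the space of smooth even functions. Even solutions of \eqref{eq} satisfy
\eqref{NBC}.

Conversely, a $C^{\infty}$ solution of the Neumann problem extends to a
smooth even solution. Indeed on the face $x_{1}=0$ we have $u_{x_{1}}=0$,
hence $A_{11}(\nabla u)>0$. The equation therefore determines the Taylor
series of $u$ in $x_{1}$ from its first two terms. The reflected series has
the same first two terms and solves the same equation, so the series is even.
The other faces are analogous.

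We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the
product of complex $L^{2}(\T)$. We set $\Lambda:=(1-\Delta)^{1/2}$ and
$\|f\|_{s}:=\|\Lambda^{s}f\|$.

\subsection{Contact points and rays}

Given $u_{0}\in\E$, we set $v:=|\nabla u_{0}|$ and $\nu:=\nabla u_{0}/v$. A
\emph{contact point} is a point where $v=1$ and $\nabla v$ is a multiple of
$\nu$, possibly zero. At such a point the restriction of $v$ to the level set
of $u_{0}$ is stationary. We denote by $\He$ the Hessian of this restriction,
by $\II$ the second fundamental form of the level set, and we set
$v_{\nu}:=\nabla v\cdot\nu$. The contact point is \emph{nondegenerate} if
$v_{\nu}\det\He\neq0$. In this case its \emph{exponent} is
\begin{equation}\label{kappa}
\kappa:=1+\frac{\varphi'(1)}{\gamma}\cdot
\frac{|\II|^{2}-\operatorname{tr}\He}{v_{\nu}^{2}}.
\end{equation}

The symbol of the linearized spatial operator is
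\begin{equation}\label{q}
q(x,\xi):=A(\nabla u_{0})\xi\cdot\xi
=\frac{\varphi'(v)}{v}\left(|\xi'|^{2}-\theta(v)(\xi\cdot\nu)^{2}\right),
\end{equation}
where $\xi':=\xi-(\xi\cdot\nu)\nu$. Let
$H_{q}:=q_{\xi}\cdot\partial_{x}-q_{x}\cdot\partial_{\xi}$. The field
$|\xi|^{-1}H_{q}$ induces on $\T\times S^{n-1}$ the vector field $V$ given by
\begin{equation}\label{V}
\dot x=q_{\xi}(x,\omega),\qquad \dot\omega=-q_{x}(x,\omega)-\mu\omega,
\qquad\text{where }\ \mu:=-q_{x}(x,\omega)\cdot\omega.
\end{equation}
Since $Vq=-2\mu q$, the set $\Sigma:=\{(x,\omega):q(x,\omega)=0\}$ is
invariant. A \emph{ray} is an orbit of $V$ in $\Sigma$, with parameter
$s\in\re$. Along a ray $|\xi|$ is proportional to
$\varrho(s):=\exp\int_{0}^{s}\mu$. We call the ray a \emph{connection} if
$\varrho\in L^{1}(\re)$.

\begin{defn}
A datum $u_{0}\in\E$ is \emph{admissible} if all its contact points are
nondegenerate and no ray is a connection.
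\end{defn}

The evolution enters through
\[
u_{1}:=\dv\big(\nabla\Phi(\nabla u_{0})\big),\qquad
q_{1}(x,\xi):=\frac{d}{dt}\Big|_{t=0}A(\nabla u_{0}+t\nabla u_{1})\xi\cdot\xi.
\]
Given an integer $m\geq1$ and a real smooth function $\psi(x,\xi)$,
positively homogeneous of degree zero in $\xi\neq0$, we set
\begin{equation}\label{c}
G:=m\log|\xi|-\psi,\qquad c:=q_{1}-H_{q}^{2}G.
\end{equation}

\begin{defn}
A datum $u_{0}\in\E$ is \emph{$m$-flexible} if there exists $\psi$ such that
$c>0$ on $\Sigma$. It is \emph{$m$-rigid} if there exists $\psi$ such that
$c<0$ on $\Sigma$.
\end{defn}

Both conditions are open with respect to the $C^{3}$ norm.

With $(m,\psi)$ we associate an invertible classical pseudodifferential
operator $E$ of order $m$ with principal symbol $e^{G}$. For example, take
$E:=\Lambda^{m}(F^{*}F+\Lambda^{-1})$, where $F$ has principal symbol
$e^{-\psi/2}$.

\subsection{Statements}

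\begin{prop}[Approximating data]\label{prop:approx}
Admissible data are dense in $\E$. Moreover, for every $m$, the admissible
data with $\kappa>m$ at every contact point are dense in $\E$ with respect to
the $C^{1}$ norm.
\end{prop}

\begin{prop}[Weights]\label{prop:weight}
Let $u_{0}$ be admissible. If $\kappa>m$ at every contact point, then $u_{0}$
is $m$-flexible. If $\kappa<m$ at every contact point, then $u_{0}$ is
$m$-rigid.
\end{prop}

\begin{prop}[Flexible data]\label{prop:exist}
Let $m>n/2+4$, and let $u_{0}$ be $m$-flexible. Then for every $\ep>0$ there
exist $T>0$ and an even solution $u\in C^{0}([-T,T];H^{m-1}(\T))$ of
\eqref{eq} such that $\|u(0)-u_{0}\|_{m-1}\leq\ep$.
\end{prop}

The difference $w:=\tilde u-u$ of two smooth solutions satisfies
$w_{t}+Qw=0$, where
\begin{equation}\label{Qdiff}
Q:=-\dv(B\nabla\,\cdot\,),\qquad
B:=\int_{0}^{1}A(\nabla u+\sigma\nabla w)\,d\sigma.
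\end{equation}

\begin{prop}[Rigid data]\label{prop:freq}
Let $u_{*}$ be $m$-rigid, and let $E$ be the corresponding operator. Then
there exist a neighborhood $\mathcal U$ of $u_{*}$ in $\E$ and an integer
$k\geq m$ such that, for every $M$, there are positive constants $\tau$ and
$C$ with the following property.

Let $T\leq\tau$, and let $u,\tilde u$ be smooth solutions of \eqref{eq} in
$\T\times[0,T]$, with data in $\mathcal U$ and $C^{k}$ norms at most $M$. Set
$W:=E(\tilde u-u)$ and $\mathcal N:=\langle QW,W\rangle/\|W\|^{2}$. Then,
whenever $W(t)\neq0$,
\begin{equation}\label{freq}
\left|\frac{d}{dt}\log\|W\|+\mathcal N\right|\leq C,\qquad\quad
\mathcal N'\leq C(1+|\mathcal N|).
\end{equation}
\end{prop}

\subsection{Proof of Theorem~\ref{thm:dense}}

The even extension of $u_{0}$ is of class $C^{1}$, so after mollifying we can
assume that $u_{0}\in\E$. Fix $m>2k+1+n/2$. By
Propositions~\ref{prop:approx} and~\ref{prop:weight} we can also assume that
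$u_{0}$ is $m$-flexible. Let $u$ be given by Proposition~\ref{prop:exist}.
Differentiating the equation we find that $\partial_{t}^{j}u$ is continuous
with values in $H^{m-1-2j}$ for $j\leq k$. Hence $u$ is of class $C^{k}$.
\qed

\subsection{Proof of Theorem~\ref{thm:rigid}}

An admissible datum has finitely many contact points (Lemma~\ref{lem:flow}
below). By Propositions~\ref{prop:approx} and~\ref{prop:weight}, the set
$\mathcal R$ of data which are $m$-rigid for some $m$ is therefore dense in
$\E$. It is also open.

\paragraph{Uniqueness}
Let $u,\tilde u$ be smooth solutions with the same datum in $\mathcal R$.
Suppose that $W(t_{2})\neq0$ for some $t_{2}\leq\tau$, and let $t_{1}$ be the
last zero of $W$ before $t_{2}$. Integrating the second inequality in
\eqref{freq} backward from $t_{2}$, we see that $\mathcal N$ is bounded from
below in $(t_{1},t_{2}]$. By the first inequality, $\log\|W\|$ is bounded
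from below in the same interval. This contradicts $W(t_{1})=0$.

\paragraph{Nonexistence}
Countably many neighborhoods $\mathcal U$ cover $\mathcal R$. Fix one of
them. Let $F_{j}$ be the set of transcritical data in $\mathcal U$ which have
a smooth solution in $[0,1/j]$ with $C^{k}$ norm at most $j$. It is enough to
show that $F_{j}$ is nowhere dense.

Suppose that $F_{j}$ is dense in a nonempty open set $\mathcal O$, and take
$u_{0}\in F_{j}\cap\mathcal O$. Choose $\xi_{0}$ and a nonzero
$\chi\in C_{c}^{\infty}(\Omega)$ such that $q(x,\xi_{0})<0$ on the support of
$\chi$. Let $w_{L}$ be the even extension of $\chi(x)\cos(L\xi_{0}\cdot x)$,
and let $Q_{0}:=-\dv(A(\nabla u_{0})\nabla\,\cdot\,)$. The principal symbol
of $E^{*}Q_{0}E$ is $e^{2G}q$. Hence, as $L\to+\infty$,
\[
\|Ew_{L}\|\asymp L^{m},\qquad \|Ew_{L}\|_{1}\asymp L^{m+1},\qquad
-\langle Q_{0}Ew_{L},Ew_{L}\rangle\asymp L^{2m+2}.
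\]

For large $L$ we have $u_{0}+e^{-L}w_{L}\in\mathcal O$. Choose a datum in
$F_{j}$ whose distance from this function is at most $e^{-2L}$ in $C^{m+1}$,
and compare the two solutions. Since $B(0)\to A(\nabla u_{0})$ uniformly, we
have $\|W(0)\|\geq e^{-L}$ and $\mathcal N(0)\leq-c_{1}L^{2}$, with $c_{1}>0$
independent of $L$.

Let $T:=\min\{\tau,1/j\}$. By \eqref{freq}, $\mathcal N\leq-c_{2}L^{2}$ in
$[0,T]$ as long as $W\neq0$. Thus $\|W\|$ increases, and
$\|W(T)\|\geq\exp(c_{2}L^{2}T-L-CT)$. For large $L$ this contradicts the
$C^{k}$ bound. \qed

\section{Rays and approximating data}\label{sec:rays}

\subsection{The flow of rays}

\begin{lemma}\label{lem:flow}
Assume that all contact points of $u_{0}$ are nondegenerate. Then they are
finitely many, $\Sigma$ is a smooth compact hypersurface (possibly empty),
and the following statements hold.
\begin{enumerate}
\item The zeros of $V$ in $\Sigma$ are the points $(x_{0},\pm\nu(x_{0}))$
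with $x_{0}$ a contact point. They are hyperbolic, and at these points
\begin{equation}\label{atzeros}
\mu=\pm\gamma v_{\nu}\neq0,\qquad q_{1}=\kappa\mu^{2}.
\end{equation}
\item The function $\Theta:=-\operatorname{sign}(\omega\cdot\nu)\,u_{0}(x)$
is smooth on $\Sigma$ and strictly increasing along nonconstant rays. Every
ray converges to a zero of $V$ as $s\to+\infty$ and as $s\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a contact point $x_{0}$ we use coordinates $(y,w)$. Here
$w:=u_{0}-u_{0}(x_{0})$, and $y$ is constant along the gradient lines of
$u_{0}$ and restricts to normal coordinates on the level set through $x_{0}$.
Contact points are the zeros of $(v-1,\nabla_{y}v)$, and the Jacobian of this
map at $x_{0}$ is $\pm v_{\nu}\det\He$. So they are isolated, hence finitely
many. For the same reason nondegeneracy is an open condition, and contact
points and their exponents depend smoothly on parameters.

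On $\Sigma$ we have $v\geq1$ and $\omega\cdot\nu\neq0$. If $v>1$ then
$q_{\xi}\neq0$. If $v=1$ then $\omega=\pm\nu$, $q_{\xi}=0$ and
$q_{x}=-\gamma\nabla v\neq0$. This shows that $\Sigma$ is smooth, identifies
the zeros of $V$, and gives the value of $\mu$.

Let $(\eta,\zeta)$ be the variables dual to $(y,w)$. Then
\[
q=\frac{\varphi'(v)}{v}\,g^{ij}\eta_{i}\eta_{j}+\varphi''(v)v^{2}\zeta^{2},
\]
where $g^{ij}=\delta_{ij}$ at $x_{0}$, and
$\varphi''(v)v^{2}=-\gamma(v_{\nu}w+\frac12\He y\cdot y)
+O(w^{2}+|w||y|+|y|^{3})$.
Near a zero, $y$ and $e:=\eta/\zeta$ are coordinates on $\Sigma$, and
$w=O(|y|^{2}+|e|^{2})$. The linearization of $V$ is
\[
\dot y=\pm2\varphi'(1)e,\qquad \dot e=\pm\gamma\He y-\mu e.
\]
Its eigenvalues solve $z^{2}+\mu z=2\gamma\varphi'(1)h$, with $h$ an
eigenvalue of $\He$. Since $\mu h\neq0$, none of them lies on the imaginary
axis.

At a zero of $V$ we have
$q_{1}=\nabla^{3}\Phi(\nu)[\nu,\nu,\nabla u_{1}]=-\gamma\,\partial_{\nu}u_{1}$.
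Moreover $u_{1}=\varphi''(v)\nabla v\cdot\nu+\varphi'(v)\dv\nu$. The vector
$\partial_{\nu}\nu$ is the tangential part of $\nabla v/v$, and it vanishes
at $x_{0}$. Therefore at $x_{0}$
\[
\partial_{\nu}\dv\nu=\dv(\partial_{\nu}\nu)-\operatorname{tr}\big((\nabla\nu)^{2}\big)
=\operatorname{tr}\He-|\II|^{2}.
\]
It follows that
$q_{1}=\gamma^{2}v_{\nu}^{2}+\gamma\varphi'(1)(|\II|^{2}-\operatorname{tr}\He)
=\kappa\mu^{2}$.

Finally, $V\Theta=-2v\varphi''(v)|\omega\cdot\nu|\geq0$, with equality only
where $v=1$. If $v\equiv1$ on an arc of a ray, then $x$ and $\omega=\pm\nu(x)$
are constant on it. So $\Theta$ increases strictly along nonconstant rays.
The limit sets of a ray are connected and invariant, and $\Theta$ is constant
on each of them. Hence each is a single zero.
\end{proof}

In particular, a ray is a connection if and only if $\mu>0$ at its backward
limit and $\mu<0$ at its forward limit.

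\subsection{Proof of Proposition~\ref{prop:weight}}

For $|\xi|=1$ we have
\[
c=c_{*}+\mathcal L\psi,\qquad\text{where }\
\mathcal L\psi:=V^{2}\psi+\mu V\psi,\quad c_{*}:=q_{1}-m(V\mu+\mu^{2}).
\]
At the zeros of $V$ we have $c_{*}=(\kappa-m)\mu^{2}$ by \eqref{atzeros}. It
is therefore enough to prove the following claim, and to apply it to
$\pm c_{*}$. \emph{If $f\in C^{0}(\Sigma)$ is positive at the zeros of $V$,
then $f+\mathcal L\psi>0$ on $\Sigma$ for some $\psi\in C^{\infty}(\Sigma)$.}

Suppose not. We separate the affine space $\{f+\mathcal L\psi\}$ from the
open cone of positive functions by the Hahn-Banach theorem. This gives a
probability measure $\mathfrak m$ on $\Sigma$ such that
\[
\int f\,d\mathfrak m\leq0,\qquad\quad
\int\mathcal L\psi\,d\mathfrak m=0\quad\forall\psi\in C^{\infty}(\Sigma).
\]
We obtain a contradiction by showing that $\mathfrak m$ is carried by the
zeros of $V$.

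Let $S$ be an open piece of a level set of $\Theta$ on which $V\Theta>0$. By
Lemma~\ref{lem:flow}, the flow maps $S\times\re$ diffeomorphically onto an
open subset of $\Sigma$. Countably many such subsets cover the complement of
the zeros. In these coordinates $V=\partial_{s}$.

Disintegrate the restriction of $\mathfrak m$ to $S\times\re$ as
$\int\mathfrak m_{z}\,d\pi(z)$, with $\mathfrak m_{z}$ probability measures
on $\re$. We test with products $\chi(z)h(s)$, with $h$ in a countable dense
family. For $\pi$-almost every $z$ we obtain
$\mathfrak m_{z}''-(\mu\mathfrak m_{z})'=0$ in the sense of distributions.
Thus $\mathfrak m_{z}$ is a smooth function, and
$\mathfrak m_{z}'-\mu\mathfrak m_{z}$ is constant. The constant is zero,
because $\mathfrak m_{z}$ is integrable and $\mu$ is bounded. So
$\mathfrak m_{z}$ is a positive multiple of $\varrho$, and the ray through
$z$ is a connection. Since there are no connections, $\pi=0$. \qed

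\subsection{Proof of Proposition~\ref{prop:approx}}

The first statement follows from the first and the third step below. The
second statement follows from the three steps in order, since small
rescalings preserve nondegeneracy and the inequality $\kappa>m$.

\paragraph{Nondegenerate contact points}
We show that the data with only nondegenerate contact points are dense in
$\E$. By symmetry it is enough to consider points of $\overline\Omega$. At
the vertices $\nabla u_{0}=0$.

Let $F$ be a relatively open face of dimension $d\geq1$, possibly $\Omega$
itself. The $3$-jets of even functions at a point of $F$ lie in the space
$J_{F}$ of jets which are even in the directions normal to $F$. The jets of
degenerate contact points form a semialgebraic set $Z_{F}\subseteq J_{F}$,
and its codimension is at least $d+1$. Indeed:
\begin{itemize}
\item The gradient $p$ is tangent to $F$, and $|p|=1$ is one condition.
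\item For fixed $p$, the requirement that $\nabla v=\nabla^{2}u_{0}\,p$ is a
multiple of $p$ amounts to $d-1$ independent linear conditions.
\item On the resulting affine space the polynomial $v_{\nu}\det\He$ is not
identically zero. In fact $v_{\nu}=\nabla^{2}u_{0}\,p\cdot p$ is free, and
adding the cubic $\sigma\,(p\cdot x)|x-(p\cdot x)p|^{2}$ adds
$2\sigma\,\mathrm{Id}$ to $\He$.
\end{itemize}

Let $\mathcal P\subseteq\E$ be the space of polynomials of degree at most $3$
in the functions $\cos(\pi x_{i}/l_{i})$. At each point of $F$ their jets
fill $J_{F}$. So the map from $F\times\mathcal P$ to $J_{F}$ which sends
$(x,f)$ to the jet of $u_{0}+f$ at $x$ is a submersion. The preimage of
$Z_{F}$ has dimension less than $\dim\mathcal P$, and its projection on
$\mathcal P$ is a null set. Thus for almost every $f\in\mathcal P$ all
contact points of $u_{0}+f$ are nondegenerate.

\paragraph{Raising the exponents}
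Let $x_{0}$ be a nondegenerate contact point. We bend the level sets near
$x_{0}$ while keeping $v$ unchanged in suitable coordinates.

Take orthonormal coordinates $(y,z)$ centered at $x_{0}$, with the $z$ axis
along $\nu(x_{0})$. Write the level set $u_{0}=u_{0}(x_{0})+w$ as a graph
$z=Z_{0}(y,w)$, for $|y|\leq r_{0}$ and $|w|\leq r_{0}$. Any family of graphs
$Z$ with $Z_{w}>0$ defines a function, whose gradient has norm
$(1+|\nabla_{y}Z|^{2})^{1/2}/Z_{w}$. Let $\bar v(y,w)$ be this quantity for
$Z_{0}$. We take $r_{0}$ so small that the origin is the only point where
$\bar v=1$ and $\nabla_{y}\bar v=0$.

Given $K>0$, choose a radial function $h\in C_{c}^{\infty}(\{|y|<1\})$ equal
to $K|y|^{2}/2$ near the origin. Let $Z_{\delta}$ solve the Hamilton-Jacobi
problem
\[
Z_{w}=\frac{(1+|\nabla_{y}Z|^{2})^{1/2}}{\bar v(y,w)},\qquad
Z(y,0)=Z_{0}(y,0)+\delta^{2}h(y/\delta).
\]
The initial values are bounded in $C^{2}$, and they tend to $Z_{0}(\cdot,0)$
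in $C^{1}$ as $\delta\to0$. The method of characteristics gives $a>0$,
independent of $\delta$, with the following properties.
\begin{itemize}
\item $Z_{\delta}$ is smooth for $|y|\leq r_{0}/2$ and $|w|\leq2a$, and it
tends to $Z_{0}$ in $C^{1}$.
\item $Z_{\delta}=Z_{0}$ outside a tube which shrinks to the characteristic
curve $\Gamma$ through the origin.
\end{itemize}
The derivative of $\bar v$ along $\Gamma$ at the origin is $v_{\nu}\neq0$.
After reducing $a$, we can assume that $\bar v\neq1$ on $\Gamma$ for
$0<|w|\leq2a$.

Let $\chi(w)$ be a cutoff equal to $1$ in $[-a,a]$ and supported in
$(-2a,2a)$. For small $\delta$, the graphs $Z_{0}+\chi(Z_{\delta}-Z_{0})$
define a smooth function $\tilde u_{0}$. It is close to $u_{0}$ in $C^{1}$,
and equal to $u_{0}$ outside the tube.

In the part of the tube where $a\leq|w|\leq2a$ we have
$|\nabla\tilde u_{0}|\neq1$. Where $|w|\leq a$ we have exactly
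$|\nabla\tilde u_{0}|=\bar v(y,w)$. Hence $x_{0}$ is still the only contact
point in the neighborhood, with the same $v_{\nu}$ and the same $\He$. On the
other hand, $|\II|$ has become $|\nabla_{y}^{2}Z_{0}(0,0)+K\,\mathrm{Id}|$.
Since $n\geq2$, formula \eqref{kappa} gives $\kappa>m$ when $K$ is large.

The reflections which fix $x_{0}$ also fix $\nu(x_{0})$, and the construction
is invariant under them. We perform it near all contact points, in disjoint
neighborhoods and with the same parameters at symmetric points. The result
belongs to $\E$.

\paragraph{Breaking the connections}
Assume that all contact points of $u_{0}$ are nondegenerate. We show that
$\lambda u_{0}$ has no connection for almost every $\lambda$ in a small
interval around $1$.

From \eqref{q} and \eqref{hp2} we see that $q_{\lambda}<0$ where $q=0$, the
subscript denoting the derivative with respect to $\lambda$. On the manifold
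$\mathcal M:=\{(\lambda,x,\omega):q=0\}$, the field $V$ has finitely many
curves of zeros, which are hyperbolic for fixed $\lambda$. Let
$\mathcal W^{+}$ be the union over $\lambda$ of the stable manifolds of the
zeros with $\mu<0$. Let $\mathcal W^{-}$ be the union of the unstable
manifolds of the zeros with $\mu>0$. The connections fill
$\mathcal W^{+}\cap\mathcal W^{-}$.

By the stable manifold theorem with parameters, $\mathcal W^{\pm}$ are
countable unions of smooth submanifolds of $\mathcal M$. Their tangent
vectors stay bounded under the linearized flow as $s\to\pm\infty$,
respectively.

Let $(\delta\lambda,\delta x,\delta\omega)$ be a solution of the linearized
flow along a connection, tangent to both $\mathcal W^{+}$ and
$\mathcal W^{-}$. We have $\omega\cdot q_{\xi}=2q=0$ on $\mathcal M$, and
$q_{\lambda}\delta\lambda+q_{x}\cdot\delta x+q_{\xi}\cdot\delta\omega=0$.
Therefore \eqref{V} gives
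\[
\frac{d}{ds}(\omega\cdot\delta x)
=-\mu\,\omega\cdot\delta x-q_{x}\cdot\delta x-q_{\xi}\cdot\delta\omega
=-\mu\,\omega\cdot\delta x+q_{\lambda}\delta\lambda.
\]
Thus $(\varrho\,\omega\cdot\delta x)'=\varrho\,q_{\lambda}\delta\lambda$.
Since $\varrho$ tends to $0$ at both ends and $\delta x$ is bounded, we find
$\delta\lambda\int_{\re}\varrho\,q_{\lambda}\,ds=0$, hence $\delta\lambda=0$.
So $d\lambda$ vanishes on $T\mathcal W^{+}\cap T\mathcal W^{-}$.

Write a piece of $\mathcal W^{-}$ as the zero set of a submersion $\Psi$.
Consider an intersection point at which the restriction of $\Psi$ to a piece
of $\mathcal W^{+}$ has rank $j$. Choose $j$ components of $\Psi$ whose
differentials on $\mathcal W^{+}$ are independent there. Near that point they
cut out a manifold $\mathcal S\subseteq\mathcal W^{+}$ which contains the
intersection. At every intersection point of rank $j$ in $\mathcal S$ we have
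$T\mathcal S=T\mathcal W^{+}\cap T\mathcal W^{-}$, so the point is critical
for $\lambda|_{\mathcal S}$. By Sard's theorem and a countable covering for
each $j$, the set $\lambda(\mathcal W^{+}\cap\mathcal W^{-})$ is null. \qed

\section{The estimates}\label{sec:estimates}

Let $B(x,t)$ be a smooth real symmetric matrix, let
$Q:=-\dv(B\nabla\,\cdot\,)$, and in this section let $q:=B\xi\cdot\xi$. The
operator $[E,Q]E^{-1}$ has order one and principal symbol $iH_{q}G$. Hence
\begin{equation}\label{conj}
EQE^{-1}=Q+J+R,
\end{equation}
where $J$ is skew-adjoint with principal symbol $iH_{q}G$, and $R$ has order
zero. The symmetric operator
\begin{equation}\label{C}
\Cc:=Q_{t}+[J,Q]\qquad\text{has principal symbol}\qquad q_{t}-H_{q}^{2}G.
\end{equation}

We use two commutator estimates, in the form given in
\cite[Section~3.6]{Tay}. If $P$ is a classical pseudodifferential operator of
order $s>0$, then (Kato-Ponce)
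\begin{equation}\label{KP}
\|P(fh)-fPh\|\leq C\left(\|f\|_{\Lip}\|h\|_{s-1}+\|f\|_{s}\|h\|_{L^{\infty}}\right).
\end{equation}
If $s=1$, then (Calder\'on, Coifman-Meyer)
\begin{equation}\label{CM}
\|P(fh)-fPh\|\leq C\|f\|_{\Lip}\|h\|.
\end{equation}
Lipschitz norms include the supremum norm.

\subsection{The linear problem}

Let $u_{0}$ be $m$-flexible, with $m>n/2+4$. We set $U:=u_{0}+tu_{1}$ and
$B:=A(\nabla U)$, so that the principal symbol of $\Cc(0)$ is the function
$c$ in \eqref{c}. On a time interval $[-T_{0},T_{0}]$ we consider the space
$X$ with norm
\[
\|w\|_{X}:=\|w\|_{L^{2}H^{m}}+\|w_{t}\|_{L^{2}H^{m-2}}.
\]
It embeds in $C^{0}H^{m-1}$, hence in $C^{0}C^{2}$. For a real symmetric
matrix field $\alpha(x,t)$ we set
$[\alpha]:=\|\alpha\|_{L^{2}H^{m-1}}+\|\alpha\|_{\Lip(\T\times[-T_{0},T_{0}])}$.

\begin{lemma}\label{lem:linear}
There exist positive $T_{0},\ep_{0},C_{0}$ with the following property. If
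$[\alpha]\leq\ep_{0}$ and $g\in L^{2}H^{m-1}$, then there exists $w\in X$
such that
\[
w_{t}+Qw-\alpha:\nabla^{2}w=g,\qquad \|w\|_{X}\leq C_{0}\|g\|_{L^{2}H^{m-1}}.
\]
\end{lemma}

No initial condition is imposed. The gain of one derivative is exactly what
the quasilinear problem needs.

\begin{proof}
We set $S:=Q-\dv(\alpha\nabla\,\cdot\,)$, $D:=\partial_{t}+J$ and
$P:=D+S+R$.

\paragraph{Estimate for the adjoint}
Let $\phi\in C_{c}^{\infty}(\T\times(-T_{0},T_{0}))$. Integrating by parts in
time we obtain
\begin{equation}\label{carleman}
\int\|(S-D)\phi\|^{2}dt=\int\left(\|S\phi\|^{2}+\|D\phi\|^{2}+I(t)\right)dt,
\end{equation}
where
$I(t):=\langle(B_{t}+\alpha_{t})\nabla\phi,\nabla\phi\rangle
-2\operatorname{Re}\langle S\phi,J\phi\rangle$.

For $\alpha=0$ we have $I=\langle\Cc\phi,\phi\rangle$. The contribution of
$\alpha$ to the second term of $I$ is
\[
-2\operatorname{Re}\langle\alpha\nabla\phi,\nabla J\phi\rangle
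=\langle[J,\alpha]\nabla\phi,\nabla\phi\rangle
+O\left(\|\alpha\|_{L^{\infty}}\|\phi\|_{1}^{2}\right).
\]
Thanks to \eqref{CM}, for $T_{0}\leq1$ and $[\alpha]\leq1$ we therefore have
\[
|I(t)-\langle\Cc(0)\phi,\phi\rangle|+\|(S(t)-Q(0))\phi\|_{-1}^{2}
\leq C(T_{0}+[\alpha])\|\phi\|_{1}^{2}.
\]

Since $c>0$ on $\Sigma$, for large $K$ the function $c+Kq^{2}$ is positive on
$\T\times S^{n-1}$ at time $0$. G\aa rding's inequality gives $c_{1}>0$ such
that
\[
\langle\Cc(0)\phi,\phi\rangle+K\|Q(0)\phi\|_{-1}^{2}
\geq2c_{1}\|\phi\|_{1}^{2}-C\|\phi\|^{2}.
\]
Moreover
$\|S\phi\|_{-1}^{2}\leq\|S\phi\|\,\|S\phi\|_{-2}\leq C\|S\phi\|\,\|\phi\|$.
If $T_{0}$ and $[\alpha]$ are small, it follows that
\[
I(t)\geq c_{1}\|\phi\|_{1}^{2}-2K\|S\phi\|_{-1}^{2}-C\|\phi\|^{2}
\geq c_{1}\|\phi\|_{1}^{2}-\|S\phi\|^{2}-C\|\phi\|^{2}.
\]

Since $J$ is skew-adjoint,
$\frac{d}{dt}\|\phi\|^{2}=2\operatorname{Re}\langle D\phi,\phi\rangle$, hence
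$\|\phi\|_{L^{2}L^{2}}\leq2T_{0}\|D\phi\|_{L^{2}L^{2}}$. For small $T_{0}$,
the term $\|D\phi\|^{2}$ in \eqref{carleman} therefore absorbs both
$C\|\phi\|^{2}$ and the contribution of $R^{*}\phi$. As $P^{*}=S-D+R^{*}$, we
conclude that
\begin{equation}\label{adj}
\|\phi\|_{L^{2}H^{1}}\leq C\|P^{*}\phi\|_{L^{2}L^{2}}.
\end{equation}
From now on $T_{0}$ is fixed.

\paragraph{Duality}
By \eqref{adj} and the Riesz theorem, for every $g\in L^{2}H^{m-1}$ the
equation $PW=Eg$ has a solution $W\in L^{2}L^{2}$ which depends linearly and
continuously on $g$. The equation gives $W_{t}\in L^{2}H^{-2}$. Thus
$\mathcal Tg:=E^{-1}W$ defines an operator $L^{2}H^{m-1}\to X$, bounded
uniformly in $\alpha$. By \eqref{conj}, the function $w:=\mathcal Tg$
satisfies
\[
w_{t}+Qw-\alpha:\nabla^{2}w=g-E^{-1}\mathcal Dw,\qquad
\mathcal Dw:=E(\alpha:\nabla^{2}w)-\dv(\alpha\nabla Ew).
\]

\paragraph{The error term}
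We claim that at almost every time
\begin{equation}\label{error}
\|\mathcal Dw\|_{-1}\leq
C\left(\|\alpha\|_{\Lip}\|w\|_{m}+\|\alpha\|_{m-1}\|w\|_{C^{2}}\right).
\end{equation}
We write $\approx$ for equality up to terms whose $L^{2}$ norm is bounded by
the right-hand side. We apply \eqref{KP} to $\Lambda^{-1}E$, use that
$[\Lambda^{-1}E,\partial_{ij}]$ has order $m$, and apply \eqref{CM} to
$\Lambda^{-1}\partial_{ij}$. This gives
\begin{align*}
\Lambda^{-1}E(\alpha_{ij}\partial_{ij}w)
&\approx\alpha_{ij}\Lambda^{-1}E\partial_{ij}w
\approx\alpha_{ij}\Lambda^{-1}\partial_{ij}Ew\\
&\approx\Lambda^{-1}\partial_{ij}(\alpha_{ij}Ew)
\approx\Lambda^{-1}\dv(\alpha\nabla Ew),
\end{align*}
which is \eqref{error}.

Hence $\|E^{-1}\mathcal Dw\|_{L^{2}H^{m-1}}\leq C[\alpha]\,\|w\|_{X}$. For
small $[\alpha]$ the operator $\mathrm{Id}-E^{-1}\mathcal D\mathcal T$ is
inverted by a Neumann series, and the lemma follows.
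\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}

The function $U+w$ solves \eqref{eq} if and only if
\[
w_{t}+Qw-\alpha(w):\nabla^{2}w=f+\beta(w),
\]
where $f:=A(\nabla U):\nabla^{2}U-U_{t}$ and
\[
\alpha(w):=A(\nabla U+\nabla w)-A(\nabla U),\qquad
\beta(w):=\big(\alpha(w)-\nabla A(\nabla U)\nabla w\big):\nabla^{2}U.
\]
The function $f$ is smooth and vanishes for $t=0$. Let $f_{T}$ be equal to
$f$ for $|t|\leq T$, and to $0$ otherwise. Then $f_{T}\to0$ in
$L^{\infty}H^{m-1}$ as $T\to0$.

Choose $M$ such that $\|Qw\|_{L^{\infty}H^{m-3}}\leq(M-1)\|w\|_{X}$. For
small $r>0$, let $\mathcal K$ be the set of real even functions $z\in X$ with
\[
\|z\|_{X}\leq r,\qquad \|z_{t}\|_{L^{\infty}H^{m-3}}\leq Mr.
\]
This set is convex and compact in $C^{0}([-T_{0},T_{0}];C^{2}(\T))$. Recall
that $H^{m-3}$ is an algebra contained in $C^{1}$, and note that $\beta(z)$
is quadratic in $\nabla z$. By Moser's inequalities, every $z\in\mathcal K$
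satisfies
\[
[\alpha(z)]+\|\alpha(z)\|_{L^{\infty}H^{m-3}}\leq Cr,\qquad
\|\beta(z)\|_{L^{2}H^{m-1}}+\|\beta(z)\|_{L^{\infty}H^{m-3}}\leq Cr^{2}.
\]

Let $\mathcal G(z)$ be the set of all $w\in\mathcal K$ such that
\begin{equation}\label{frozen}
w_{t}+Qw-\alpha(z):\nabla^{2}w=f_{T}+\beta(z).
\end{equation}
We choose first $r$ small, and then $T$ small. Lemma~\ref{lem:linear}
provides a solution of \eqref{frozen} with $\|w\|_{X}\leq r$. Taking the real
part and averaging over the reflections, we make it real and even. The
equation gives
\[
\|w_{t}\|_{L^{\infty}H^{m-3}}\leq(M-1)r+Cr^{2}+\|f_{T}\|_{L^{\infty}H^{m-3}}\leq Mr.
\]
So $\mathcal G(z)$ is nonempty. It is convex, and the graph of $\mathcal G$
is closed because \eqref{frozen} passes to the limit.

A multivalued map of a nonempty compact convex subset of a Banach space into
itself, with closed graph and nonempty convex values, has a fixed point
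\cite{BK}. If $w\in\mathcal G(w)$, then $u:=U+w$ solves \eqref{eq} for
$|t|\leq T$, and $\|u(0)-u_{0}\|_{m-1}\leq Cr$. \qed

\subsection{Proof of Proposition~\ref{prop:freq}}

Now $B$ is given by \eqref{Qdiff}. For the datum $u_{*}$ there exists $K$
such that $Kq^{2}-c>0$ on $\T\times S^{n-1}$. The symbol in \eqref{C} depends
continuously on $B$, $\nabla B$, $\nabla^{2}B$ and $B_{t}$. At time $0$ these
are determined by the derivatives of the two data up to order three. Hence,
if $\mathcal U$ and $\tau=\tau(M)$ are small, the principal symbol of
$KQ\Lambda^{-2}Q-\Cc$ is uniformly positive for $t\leq T$.

The constants in the symbolic calculus involve finitely many derivatives of
$B$. We choose $k$ so that they are controlled by $M$. G\aa rding's
inequality then gives
\begin{equation}\label{gard}
\langle\Cc W,W\rangle\leq K\|QW\|_{-1}^{2}+C\|W\|^{2}.
\end{equation}

By \eqref{conj} we have $W_{t}+(Q+J+R)W=0$. This implies the first inequality
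in \eqref{freq}, and also
\[
\frac{d}{dt}\langle QW,W\rangle=\langle\Cc W,W\rangle-2\|QW\|^{2}
-2\operatorname{Re}\langle QW,RW\rangle.
\]
Let $Y:=(Q-\mathcal N)W$, so that
$\|Y\|^{2}=\|QW\|^{2}-\mathcal N^{2}\|W\|^{2}$. Then
\[
\|W\|^{2}\mathcal N'=\langle\Cc W,W\rangle-2\|Y\|^{2}
-2\operatorname{Re}\langle Y,RW\rangle.
\]
Finally
\[
\|QW\|_{-1}^{2}=\langle Y+\mathcal NW,\Lambda^{-2}QW\rangle
\leq C\big(\|Y\|+|\mathcal N|\,\|W\|\big)\|W\|.
\]
Together with \eqref{gard}, this gives the second inequality in \eqref{freq}.
\qed

\section{Branching solutions}\label{sec:branch}

In this section we prove Theorem~\ref{thm:branch}, assuming in addition that
$\varphi$ is real analytic near $1$. The notation is independent of
Sections~\ref{sec:rays} and~\ref{sec:estimates}. We set $N:=k+1$.

If $u$ is radial, the function $v:=u_{r}$ has to solve
\begin{equation}\label{rad}
v_{t}=\partial_{r}\left(\varphi''(v)v_{r}+\frac{n-1}{r}\varphi'(v)\right),
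\qquad v(1,t)=v(5,t)=0.
\end{equation}
We first solve the equation in a supercritical region, starting from Cauchy
data on the line $r=3$. Then we fill the two subcritical regions.

\subsection{The supercritical region}

\paragraph{Rescaling}
Let $r=3+\ell X$, $t=\ell s$ and $v=1+\ell Y$. The equation becomes
\begin{equation}\label{Y}
Y_{s}=-a_{1}(\ell Y)\,Y\,Y_{XX}+a_{2}(\ell,X,Y,Y_{X}),
\end{equation}
with $a_{1},a_{2}$ analytic, $a_{1}(0)=\gamma$, and
$a_{2}(0,X,Y,p)=-\gamma p^{2}-c_{0}$. Here $c_{0}:=(n-1)\varphi'(1)/9$, which
is positive because $n\geq2$.

For $\ell=0$, the function $A_{0}(s)-A_{2}(s)X^{2}$ is a solution provided
that
\[
A_{0}'=2\gamma A_{0}A_{2}-c_{0},\qquad A_{2}'=6\gamma A_{2}^{2}.
\]
We take $A_{0}(0)=A_{2}(0)=h_{0}>0$, where $c_{0}=4(N+2)\gamma h_{0}^{2}$. We
set $h:=(A_{0}A_{2})^{1/2}$ and $\bar\rho:=(A_{0}/A_{2})^{1/2}$. Then
\begin{equation}\label{speed}
2h\bar\rho'=-c_{0}-4\gamma h^{2}.
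\end{equation}

In order to fix the interfaces, we look for the graph of $Y$ in the form
\[
X=x\rho(x,s),\qquad Y=h(s)(1-x^{2})\rho(x,s),\qquad x\in[-1,1].
\]
The explicit solution corresponds to $\rho=\bar\rho(s)$. With
$D:=\rho+x\rho_{x}$, the derivatives in \eqref{Y} are
\[
Y_{X}=\frac{h\big((1-x^{2})\rho_{x}-2x\rho\big)}{D},\qquad
Y_{s}=h'(1-x^{2})\rho+\frac{h(1+x^{2})\rho\rho_{s}}{D},
\]
and $Y_{XX}=h(1+x^{2})\rho\rho_{xx}/D^{3}$ plus an analytic function of
$(x,s,\rho,\rho_{x})$. So \eqref{Y} is equivalent to an equation
\begin{equation}\label{rho}
(1-x^{2})\rho_{xx}=\F(\ell,x,s,\rho,\rho_{x},\rho_{s}),
\end{equation}
with $\F$ analytic near the explicit solution. For $\ell=0$ and $x=\pm1$,
\[
\F=-\frac{D^{3}}{2\gamma h^{2}\rho^{2}}
\left(c_{0}+\frac{4\gamma h^{2}\rho^{2}}{D^{2}}+\frac{2h\rho\rho_{s}}{D}\right).
\]

Let $\F_{0}(x,s)$, $\F_{1}(x,s)$, $\F_{2}(x,s)$ be the derivatives of $\F$
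with respect to $\rho$, $\rho_{x}$, $\rho_{s}$, computed along the explicit
solution. From \eqref{speed} we obtain
\begin{equation}\label{fuchs}
\F_{1}(\pm1,0)=\mp2\left(\frac{c_{0}}{4\gamma h_{0}^{2}}-1\right)=\mp2(N+1).
\end{equation}

We shall use the following fact twice. \emph{If $a(z,s)$ and $b(z,s)$ are
continuous up to $z=0$, and $a(0,s)>0$, then every continuous solution of
$z\pi_{z}=a\pi+b$ in $z>0$ extends continuously to $z=0$.} It follows from
variation of constants in the variable $\log z$.

\paragraph{Solving sideways}
Let $I:=[-\delta,\delta]$ and $y:=\sqrt{1-|x|}$. For $K\geq0$, and $f$
continuous on $[-1,1]\times I$ together with all its $s$-derivatives, we set
\[
m_{j}(f):=\sup e^{Ky}\delta^{j}(1+y)^{j}|\partial_{s}^{j}f|,\qquad
|f|_{K}:=\sum_{j=0}^{\infty}\frac{m_{j}(f)}{(j!)^{3/2}}.
\]
These norms are equivalent, and they define a Banach space $\mathcal B$.
Leibniz's rule gives $|fg|_{K}\leq|f|_{0}|g|_{K}$. For a fixed analytic $f$
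and small $\delta$ we have $|f-f(\cdot,0)|_{0}\leq C\delta$.

Given $f\in\mathcal B$, let $\eta=\mathcal If$ be the solution of
\[
(1-x^{2})\eta_{xx}-\F_{1}(x,0)\eta_{x}=f,\qquad \eta(0,s)=\eta_{x}(0,s)=0.
\]
By \eqref{fuchs} and the fact above, $\eta_{x}$ and its $s$-derivatives are
continuous up to $x=\pm1$. In $[0,1)$ we have
$\F_{1}(x,0)/(1-x^{2})=-(N+1)/(1-x)+O(1)$. Variation of constants and one
more integration yield
\[
|\eta_{x}(x)|\leq C\int_{0}^{x}\frac{1-x}{(1-x')^{2}}|f(x')|\,dx',
\]
\[
|\eta(x)|\leq C\int_{0}^{x}\frac{x-x'}{1-x'}|f(x')|\,dx'
\leq C\int_{y}^{1}(y'-y)|f|\,dy'.
\]
The same bounds hold for the $s$-derivatives, and symmetrically for $x<0$.

Since $(1+y)/(1+y')\leq e^{-(y'-y)/2}$ for $y\leq y'$, for $K\geq1$ we find
\[
m_{j}(\eta_{x})\leq Cm_{j}(f),\qquad
m_{j}(\eta)\leq\frac{C\,m_{j}(f)}{(K+j)^{2}},\qquad
m_{j}(\eta_{s})\leq\frac{m_{j+1}(\eta)}{\delta}.
\]
Therefore, with $C$ independent of $\delta$ and $K$,
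\begin{equation}\label{gevrey}
|\eta_{x}|_{K}\leq C|f|_{K},\qquad
|\eta|_{K}+|\eta_{s}|_{K}\leq\frac{C}{\delta\sqrt K}|f|_{K}.
\end{equation}

Let $\vartheta(s):=\exp(-s^{-3})$ for $s>0$, and $\vartheta(s):=0$ for
$s\leq0$. This function is of Gevrey order $4/3$, so
$\vartheta,\vartheta'\in\mathcal B$. We look for a solution of \eqref{rho} of
the form
\[
\rho=\bar\rho+\lambda\vartheta+\mathcal If.
\]
The difference of the two sides of \eqref{rho} is an analytic function of
$(\ell,\lambda,f)$ near the origin, with values in $\mathcal B$. This follows
by expanding $\F$ in a power series and applying Cauchy's estimates to the
coefficients. This function vanishes at the origin, where its differential
with respect to $f$ is
\[
f\longmapsto f-\big(\F_{1}-\F_{1}(\cdot,0)\big)\eta_{x}-\F_{0}\eta-\F_{2}\eta_{s},
\qquad\eta=\mathcal If.
\]
By \eqref{gevrey} it is invertible if we take first $\delta$ small and then
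$K$ large.

The implicit function theorem now gives a unique small solution $f$ for all
small $\ell$ and $\lambda$. The same argument applies with $I=[-\delta,0]$,
where $\vartheta=0$. By uniqueness, $\rho$ does not depend on $\lambda$ for
$s\leq0$. On the other hand
\begin{equation}\label{differ}
\rho(0,s)=\bar\rho(s)+\lambda\vartheta(s).
\end{equation}

\paragraph{Regularity at the interfaces}
Equation \eqref{rho} shows that $\rho$ is smooth for $|x|<1$. Near $x=1$ set
$z:=1-x$ and $p:=\rho_{x}$, so that $zp_{z}=-\F/(1+x)$. If
$\delta,\ell,\lambda$ are small, then by \eqref{fuchs} the derivative $a$ of
the right-hand side with respect to $p$ is larger than $N$ at $z=0$.

The function $\pi:=\partial_{z}^{j}\partial_{s}^{i}p$ with $j\geq1$ satisfies
$z\pi_{z}=(a-j)\pi+b$. The term $b$ involves only $s$-derivatives of $\rho$,
and derivatives $\partial_{z}^{j'}\partial_{s}^{i'}p$ with $j'<j$, or with
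$j'=j$ and $i'<i$. By induction on $j$ and then on $i$, all these functions
are continuous up to $z=0$ for $j\leq N$. The endpoint $x=-1$ is analogous.

We now fix $\delta$ and $\ell>0$ small, and let $\lambda$ vary in a small
interval. All constants below are uniform in $\lambda$. We have obtained a
solution $v$ of the equation in \eqref{rad}, of class $C^{N+1}$ in the closed
region
\[
\beta_{-}(t)\leq r\leq\beta_{+}(t),\quad|t|\leq\ell\delta,\qquad
\text{where }\ \beta_{\pm}(t):=3\pm\ell\rho(\pm1,t/\ell).
\]
We have $v>1$ between the two curves and $v=1$ on them. The curves are
smooth, and so are the traces on them of $\partial_{r}^{j}v$ for $j\leq N$.

The slopes $b_{\pm}(t):=|v_{r}(\beta_{\pm}(t),t)|$ are close to $2h_{0}$. By
\eqref{speed}, the speeds $\mp\beta_{\pm}'$ are close to
$2(N+3)\gamma h_{0}$. Hence
\begin{equation}\label{fast}
\mp\beta_{\pm}'(t)>(N+1)\gamma\,b_{\pm}(t).
\end{equation}

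\subsection{The subcritical regions}

We treat the region $1\leq r\leq\beta_{-}(t)$, the other one being analogous.
We drop the subscript and use the variable $z:=\beta(t)-r$. The equation
reads $\mathcal P[v]=0$, where
\[
\mathcal P[v]:=v_{t}+\beta'v_{z}-\varphi''(v)v_{zz}-\varphi'''(v)v_{z}^{2}
+\frac{n-1}{r}\varphi''(v)v_{z}+\frac{n-1}{r^{2}}\varphi'(v).
\]

\paragraph{Barriers}
Let $v^{*}(z,t)=1-b(t)z+\dots$ be the Taylor polynomial of degree $N$ in $z$,
at $z=0$, of the supercritical solution. Since $\varphi''(1)=0$, the smooth
function $\mathcal P[v^{*}]$ is $O(|z|^{N})$ for $z\leq0$. Hence it vanishes
to order $N$ at $z=0$.

Let $\tilde v:=\chi(z)v^{*}$, where the cutoff $\chi$ is independent of
$\lambda$, equal to $1$ near $z=0$, and has small support. In the subcritical
region we have $0\leq\tilde v\leq1-2c_{1}z$ for some $c_{1}>0$. Moreover
$\tilde v=0$ near $r=1$, and $\tilde v(\cdot,0)$ does not depend on
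$\lambda$.

Let $e(t):=e_{0}\exp(Mt)$, and assume that $e(t)\leq1$. Since
$\varphi''(\tilde v)=\gamma bz+O(z^{2})$, a direct computation gives
\[
\pm\mathcal P\left[\tilde v\pm ez^{N}\right]\geq
eN\big(\beta'-(N+1)\gamma b\big)z^{N-1}+Me\,z^{N}-Cz^{N},
\]
with $C$ independent of $e_{0}$ and $M$. We choose $e_{0}\leq1/2$ so small
that $2e_{0}z^{N}\leq c_{1}z$ in the region. Then we choose $M>C/e_{0}$, and
finally $T\leq\ell\delta$ with $\exp(MT)\leq2$. By \eqref{fast}, the
functions $\tilde v\pm ez^{N}$ are a strict supersolution and a strict
subsolution for $z>0$ and $0\leq t\leq T$.

\paragraph{Passing to the limit}
For small $\ep>0$ we solve $\mathcal P[v^{\ep}]=0$ in the part of the region
where $z\geq\ep$, with $v^{\ep}=\tilde v$ on the parabolic boundary. The
constant $0$ is a solution, and the constants in $(0,1)$ are supersolutions.
So the problem is uniformly parabolic for fixed $\ep$, and it has a classical
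solution with values in $[0,1)$, see \cite{LSU}. Comparison with the barriers
gives
\begin{equation}\label{trap}
|v^{\ep}-\tilde v|\leq2e_{0}z^{N},\qquad 0\leq v^{\ep}\leq1-c_{1}z.
\end{equation}

Away from $z=0$ the equation is therefore uniformly parabolic, independently
of $\ep$. By the local estimates in \cite{LSU}, a subsequence converges to a
solution $v$ which satisfies \eqref{trap}. This solution is smooth for $z>0$,
up to $t=0$ and $r=1$, because $\tilde v$ vanishes near their common corner.

\paragraph{Regularity at the interface}
Near a point $(z_{1},t_{1})$ with $z_{1}>0$ small, we rescale by
\[
z=z_{1}\hat z,\qquad t=t_{1}+z_{1}\hat t,\qquad v=1+z_{1}\hat v,
\]
with $1/2\leq\hat z\leq2$, $|\hat t|\leq1$ and $0\leq t\leq T$. By
\eqref{trap}, $\hat v$ lies between two negative constants. It solves a
divergence form equation whose ellipticity constants, coefficients, and
initial values (if $t=0$ is reached) are controlled in every $C^{j}$ norm,
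independently of $z_{1}$. So all derivatives of $\hat v$ are bounded in a
smaller cylinder.

There the rescaled difference $(v-v^{*})/z_{1}$ solves a linear uniformly
parabolic equation with uniformly smooth coefficients. Its right-hand side is
$O(z_{1}^{N})$ in every $C^{j}$ norm. The difference itself is
$O(z_{1}^{N-1})$ and vanishes for $t=0$. Schauder's estimates give
\[
\left|\partial_{z}^{j}\partial_{t}^{i}(v-v^{*})\right|\leq C_{ij}\,z^{N-i-j}
\qquad\text{for small }z>0.
\]

\subsection{Proof of Theorem~\ref{thm:branch}}

On both sides of each interface, $v$ agrees with $v^{*}$ up to order $N-1=k$.
The three pieces therefore form a solution $v\in C^{k}([1,5]\times[0,T])$ of
\eqref{rad}. Its initial value is transcritical and does not depend on
$\lambda$. We set
\[
u(r,t):=\int_{1}^{r}v(r',t)\,dr'+\varphi''(0)\int_{0}^{t}v_{r}(1,t')\,dt'.
\]
Then $u$ is of class $C^{k}$, it satisfies the Neumann conditions, and
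\[
u_{t}=\varphi''(u_{r})u_{rr}+\frac{n-1}{r}\varphi'(u_{r}),
\]
which is the radial form of \eqref{eq}. The datum $u(\cdot,0)$ is the same
for all $\lambda$. By \eqref{differ}, for every $t\in(0,T]$ the value
\[
u_{r}(3,t)=1+\ell\,h(t/\ell)\big(\bar\rho(t/\ell)+\lambda\vartheta(t/\ell)\big)
\]
is a strictly increasing function of $\lambda$. \qed

\end{document}
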